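\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bpartial}{\bar{\partial}}
\newcommand{\fRe}{\mathfrak{Re}\,}
\newcommand{\fIm}{\mathfrak{Im}\,}
\newcommand{\bfC}{\mathbb{C}}
\newcommand{\bfR}{\mathbb{R}}
\newcommand{\bfZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Calabi-Yau Equation on Almost K\"ahler Four-Orbifolds]
{Failure of the Calabi-Yau Theorem in Every Cohomology Class
on Almost K\"ahler Four-Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a closed almost K\"ahler orbifold of real dimension four with a smooth volume form which is not the volume form of any compatible symplectic form, in any cohomology class. So even the weakest version of Yau's theorem is false for such orbifolds, and it is false equivariantly on closed four-manifolds. The obstruction is an explicit singular solution of the Calabi-Yau equation, with smooth data, which contracts a pseudoholomorphic curve of positive self-intersection. We also prove that a curve of genus $g$ and self-intersection $e$ can be contracted by a solution, for some almost complex structure, if and only if $e \leq g-1$.

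{\em Mathematics Subject Classification (MSC2020):}
32Q60, 32Q65, 35J96, 53C15, 53D35.

{\em Keywords:} Calabi-Yau equation; almost K\"ahler manifolds; singular solutions; pseudoholomorphic curves.
\end{abstract}

\maketitle

\section{Introduction}
\label{S-I}

Let $(M, J)$ be a closed almost complex manifold of real dimension four, and $\sigma$ a smooth volume form inducing the orientation of $J$. We study the Calabi-Yau equation
\begin{equation}
\label{I-10}
\omega^2 = \sigma \;\; \mbox{on $M$}
\end{equation}
for a real $2$-form $\omega$ subject to
\begin{equation}
\label{I-20}
d \omega = 0, \quad \omega (J \cdot, J \cdot) = \omega, \quad
\omega (v, Jv) > 0 \;\; \forall \, v \neq 0.
\end{equation}
A form satisfying \eqref{I-20} is said to be {\em compatible} with $J$, and $(M, J)$ is {\em almost K\"ahler} if it carries one. Solutions of \eqref{I-10} are always understood to be compatible.

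When $J$ is integrable, Yau~\cite{Yau} proved that every K\"ahler class of the right volume contains a solution, which is unique by Calabi~\cite{Calabi}. Because of uniqueness, the solution is invariant under any finite group preserving $J$, $\sigma$ and the class. The theorem therefore holds on quotient orbifolds as well.

Donaldson~\cite{Donaldson} observed that in dimension four the system \eqref{I-10}-\eqref{I-20} is elliptic for every $J$, and that solutions are still unique in their classes. He conjectured that they satisfy {\em a priori} estimates as long as $[\omega]$ is the class of a fixed symplectic form taming $J$. For $b^+ (M) = 1$ this would yield a solution for every $\sigma$. Weinkove~\cite{Weinkove} reduced the estimates to a bound for a scalar potential and solved the equation when the Nijenhuis tensor is small. Tosatti-Weinkove-Yau~\cite{TWY} showed that an integral bound for the potential is enough, and proved the estimates under a curvature condition. The equation with symmetric data on the Kodaira-Thurston manifold and other torus bundles was solved by Tosatti-Weinkove~\cite{TW}, Fino-Li-Salamon-Vezzoni~\cite{FLSV} and Buzano-Fino-Vezzoni~\cite{BFV}; a survey is given in \cite{TWs}. One of Donaldson's aims was to show that a tamed almost complex structure is almost K\"ahler. A proof of this statement has now appeared in the preprint \cite{OpenAI}, but the statement involves no control of the volume form.

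For $b^+ (M) > 1$ the problem with a fixed class is in general obstructed already at the linear level, and for this reason the class is allowed to move in \cite{Donaldson, Weinkove}. If no restriction at all is placed on the class, one arrives at the weakest possible extension of Yau's theorem.

\begin{question}
\label{I-Q}
On a closed almost K\"ahler manifold or orbifold of dimension four, is every smooth volume form the volume form of {\em some} compatible form?
\end{question}

To our knowledge no counterexample was known in either setting. The non-existence theorem of Delano\"e~\cite{Delanoe} concerns a different problem, in which the unknown is restricted to forms $\Omega + d (J du)$. In this paper we answer Question~\ref{I-Q} in the negative for orbifolds. This is a consequence of our main construction, Theorem~\ref{R-th2}.

\begin{corollary}
\label{I-cor}
There exist a closed four-manifold $X$ with an action of a group $G$ of order $16$, and smooth $G$-invariant data consisting of an almost complex structure $J$, a compatible form $\Omega$ and a volume form $\sigma$ with $\int_X \sigma = \int_X \Omega^2$, such that
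\[ \omega^2 \neq c \, \sigma \]
for every $G$-invariant compatible form $\omega$ and every constant $c > 0$. In other words, on the closed almost K\"ahler orbifold $X/G$ equation~\eqref{I-10} has no solution in any cohomology class.
\end{corollary}

The reason is that the equation has a singular solution which collapses a $J$-holomorphic curve of {\em positive} self-intersection to a point. There is nothing similar in complex geometry, where by Mumford~\cite{Mumford} and Grauert~\cite{Grauert} a smooth compact curve in a surface can be contracted exactly when its self-intersection $e$ is negative. In Theorem~\ref{R-th1} we find the sharp condition for solutions of \eqref{I-10} with arbitrary $J$. It is $e \leq g - 1$, where $g$ is the genus.

Several ingredients come from earlier work. Our local solutions extend the singular solution $(1 + |z|^2) |w|$ of the complex Monge-Amp\`ere equation found by B{\l}ocki~\cite{Blocki}. They combine a connection form with a tautological form on a circle bundle, as McDuff~\cite{McDuff} did in constructing symplectic manifolds with disconnected contact boundary. Almost complex structures built from a holomorphic $2$-form, with an antilinear term in the normal Cauchy-Riemann operator of the canonical curve, were used by Lee-Parker~\cite{LP} in Gromov-Witten theory. The comparison of two solutions is the uniqueness argument of Calabi and Donaldson. The new point is that, with the right homogeneity and the right coefficient, these forms solve \eqref{I-10} exactly while both $J$ and $\sigma$ remain smooth across the curve.

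We do not settle Question~\ref{I-Q} for manifolds without symmetry; there we obtain only the restriction \eqref{R-20} on the class of a solution. Nor do our examples contradict Donaldson's conjecture; see Remark~\ref{R-rem}.

The main theorems are stated in Section~\ref{S-R}. We construct the local solutions in Section~\ref{S-M} and prove the theorems in Section~\ref{S-P}. Corollary~\ref{I-cor} is derived in Section~\ref{S-E}.

\section{Notation and Main Results}
\label{S-R}

By a {\em curve} in an almost complex four-manifold $(U, J)$ we mean a closed, connected, embedded $J$-holomorphic curve $\Sigma$. We write $g$ for its genus and $e = \Sigma \cdot \Sigma$ for its self-intersection. Unless otherwise indicated, norms and distances refer to a fixed smooth metric on $U$. The data $J$ and $\sigma$ are always smooth, with $\sigma > 0$, on all of $U$ including $\Sigma$.

\begin{definition}
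\label{R-def}
A smooth solution $\omega$ of \eqref{I-10} on $U \setminus \Sigma$ {\em contracts} $\Sigma$ if in a punctured neighborhood of $\Sigma$ it equals $d \lambda$ for a smooth $1$-form $\lambda$, and
\begin{equation}
\label{R-10}
|\lambda| = O (1), \quad |\omega| = o \big(\mbox{dist} (\cdot, \Sigma)^{-2}\big).
\end{equation}
\end{definition}

Since $\lambda$ is bounded, the current $d\lambda$ is defined and exact across $\Sigma$, so its class gives zero area to $\Sigma$. Our first result tells which curves can be contracted.

\begin{theorem}
\label{R-th1}
Let $g \geq 0$ and $e$ be integers. The following are equivalent.

{\bf a)} There exist $(U, J)$, $\sigma$ and a solution of \eqref{I-10} which contracts a curve of genus $g$ and self-intersection $e$.

{\bf b)} $e \leq g - 1$.
\end{theorem}

\begin{remark}
The solutions we construct are defined on the complement of the zero section in a line bundle and satisfy $|\omega| = O (\mbox{dist} (\cdot, \Sigma)^{-1})$. Dilation of the fibers by $t > 0$ multiplies the metric $\omega (\cdot, J \cdot)$ by $t$, so in the metric completion the zero section is replaced by one point.
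\end{remark}

The extreme case $e = g-1$ is that of a canonical curve in a complex surface, and here the contraction can be carried out globally.

\begin{theorem}
\label{R-th2}
Let $X$ be a compact connected complex surface with a holomorphic $2$-form $\Theta$ whose zero divisor is a smooth connected curve $\Sigma$ of genus at least two, with multiplicity one. Let $G$ be a finite, possibly trivial, group of biholomorphisms preserving $\Theta$. Then the underlying oriented manifold carries a smooth almost complex structure $J$, a smooth compatible form $\Omega$ and a smooth volume form $\sigma$, all $G$-invariant, with the following properties.

{\bf a)} $\Sigma$ is $J$-holomorphic and is contracted by a solution $\omega_0$ of \eqref{I-10} on $X \setminus \Sigma$.

{\bf b)} Every smooth solution $\omega$ of \eqref{I-10} on $X$, invariant or not, satisfies
\begin{equation}
\label{R-20}
\int_X (\omega - \fRe \Theta)^2 < 0.
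\end{equation}

In particular, if the intersection form is positive definite on $H^2 (X, \bfR)^G$, then \eqref{I-10} has no smooth $G$-invariant solution.
\end{theorem}

\begin{remark}
With $G$ trivial, the theorem applies to every smooth surface of degree at least five in $\bfC \mathbb{P}^3$. In terms of the Hodge decomposition for the original complex structure, \eqref{R-20} forces the $(1,1)$ part of $[\omega]$ to have negative square.
\end{remark}

\begin{remark}
\label{R-rem}
The class of $\omega_0$ is $[\fRe \Theta]$. It has positive square but vanishes on $\Sigma$, so it contains no form taming $J$ and Donaldson's conjecture does not apply to it. Note that $[\fRe \Theta]$ and $[\Sigma]$ are orthogonal classes of positive square, which is possible only when $b^+ > 1$.
\end{remark}

\section{The model solutions on a line bundle}
\label{S-M}

Let $N$ be a holomorphic line bundle of degree $e$ over a compact Riemann surface $\Sigma$, which we identify with the zero section. Fix a Hermitian norm $r$ on $N$ and a holomorphic section $q$ of $K_{\Sigma} \otimes N^{-2}$. If $z$ is a local holomorphic coordinate on $\Sigma$ and $w$ a holomorphic linear coordinate on the fibers, then $r = e^{\varphi (z)} |w|$ for a smooth function $\varphi$, and $q$ defines a holomorphic $1$-form
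\[ \beta = q (z) \, w^2 dz \]
on the total space. On $N \setminus \Sigma$ we introduce the global $1$-forms
\begin{equation}
\label{M-10}
\eta = 2 \partial \log r = \frac{dw}{w} + 2 \varphi_z dz, \quad
\theta = \fIm \eta, \quad \psi = \frac{\beta}{r^2}.
\end{equation}
Here and below, $\partial$ and $\bpartial$ refer to the integrable structure of $N$. We have $\fRe \eta = dr/r$, and the $2$-forms
\begin{equation}
\label{M-20}
\kappa = d \theta = 2 \ii \, \partial \bpartial \varphi, \quad
\tau = \frac{\ii}{2} \, \psi \wedge \bar{\psi}
     = \frac{\ii}{2} \, e^{-4 \varphi} |q|^2 dz \wedge d \bar{z}
\end{equation}
are pulled back from $\Sigma$, with $\int_{\Sigma} \kappa = - 2 \pi e$ and $\tau \geq 0$. As $q$ is holomorphic, $d \beta = 2 \eta \wedge \beta$, and hence
\begin{equation}
\label{M-30}
d \psi = (\eta - \bar{\eta}) \wedge \psi.
\end{equation}

Define an almost complex structure $J_N$ on $N \setminus \Sigma$ by declaring
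\begin{equation}
\label{M-40}
dz, \quad \eta + \frac{3 \ii}{2} \, \bar{\psi}
\end{equation}
to be of type $(1,0)$. This does not depend on the coordinates. Multiplying the second form by $w$, we see that the same space is spanned by
\begin{equation}
\label{M-50}
dz, \quad dw + \frac{3 \ii}{2} \, e^{-2 \varphi} \, \bar{q} \, \bar{w} \, d \bar{z}.
\end{equation}
These two forms and their conjugates are smooth and linearly independent everywhere. Thus $J_N$ extends smoothly to $N$, and $\Sigma$ is $J_N$-holomorphic.

For smooth real functions $A = A(r)$ and $B = B (r)$, $r > 0$, set
\[ \omega_{A, B} = d \big(A \theta + B \, \fRe \psi\big). \]

\begin{lemma}
\label{M-lemma1}
For any $A$ and $B$,
\begin{equation}
\label{M-60}
\omega_{A,B}^2 = 2 \, dr \wedge \theta \wedge (A A' \kappa + 2 B B' \tau).
\end{equation}
The form $\omega_{A,B}$ is compatible with $J_N$ wherever
\begin{equation}
\label{M-70}
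r B' + 2 B = 3 r A', \quad A' > 0, \quad A \kappa + \frac{2 B B'}{A'} \, \tau > 0,
\end{equation}
the last inequality being one of $2$-forms on $\Sigma$.
\end{lemma}

\begin{proof}
Put
\[ R = r A', \quad P = \frac{r B'}{2} + B, \quad Q = \frac{r B'}{2} - B, \]
so that $P^2 - Q^2 = 2 r B B'$. Since $dr \wedge \theta = \frac{\ii}{2} r \, \eta \wedge \bar{\eta}$, we obtain from \eqref{M-30}
\begin{equation}
\label{M-80}
\omega_{A,B} = \frac{\ii}{2} R \, \eta \wedge \bar{\eta} + A \kappa + \fRe \Xi,
\quad \Xi = (P \eta + Q \bar{\eta}) \wedge \psi.
\end{equation}
The products of $\Xi$ with $\eta \wedge \bar{\eta}$, with $\kappa$ and with itself vanish, while
\[ (\fRe \Xi)^2 = \frac{1}{2} \, \Xi \wedge \bar{\Xi}
   = \ii \, (P^2 - Q^2) \, \eta \wedge \bar{\eta} \wedge \tau. \]
This gives \eqref{M-60}.

Suppose now that $R > 0$ and let
\[ \zeta = \eta + \frac{\ii}{R} \, (Q \psi + P \bar{\psi}). \]
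Expanding the product we find
\[ \frac{\ii}{2} R \, \zeta \wedge \bar{\zeta}
   = \frac{\ii}{2} R \, \eta \wedge \bar{\eta} + \fRe \Xi - \frac{P^2 - Q^2}{R} \, \tau, \]
and so by \eqref{M-80},
\begin{equation}
\label{M-90}
\omega_{A,B} = \frac{\ii}{2} R \, \zeta \wedge \bar{\zeta}
   + A \kappa + \frac{2 B B'}{A'} \, \tau.
\end{equation}
The first condition in \eqref{M-70} says that $P/R = 3/2$. Since $\psi$ is a multiple of $dz$, it follows from \eqref{M-40} that $dz$ and $\zeta$ form a basis of $(1,0)$ forms for $J_N$. By \eqref{M-90} and the other two conditions, $\omega_{A,B}$ is diagonal and positive in this basis.
\end{proof}

For the rest of the section we assume
\begin{equation}
\label{M-100}
\kappa + 2 \tau > 0 \;\; \mbox{on $\Sigma$}.
\end{equation}
Then $A = B = r$ satisfies \eqref{M-70}, so
\begin{equation}
\label{M-110}
\omega_N = d \lambda_N, \quad \lambda_N = r \theta + r \, \fRe \psi
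\end{equation}
is compatible with $J_N$ on $N \setminus \Sigma$. By \eqref{M-60} its square is
\begin{equation}
\label{M-120}
\sigma_N = 2 r \, dr \wedge \theta \wedge (\kappa + 2 \tau)
   = \ii \, e^{2 \varphi} dw \wedge d \bar{w} \wedge (\kappa + 2 \tau),
\end{equation}
which is a smooth positive volume form on all of $N$. Near $\Sigma$ the form $\lambda_N$ is bounded, and $|\omega_N|$ is comparable to $r^{-1}$ by \eqref{M-90}. We have proved

\begin{lemma}
\label{M-lemma2}
Under assumption~\eqref{M-100}, $\omega_N$ is a solution of \eqref{I-10} for the smooth data $(J_N, \sigma_N)$ which contracts $\Sigma$ and is unbounded near $\Sigma$.
\end{lemma}

If $q = 0$ then $J_N$ is integrable, $\omega_N = 2 \ii \, \partial \bpartial r$, and \eqref{M-100} requires $e < 0$. It is the term $2 \tau$ that allows $e \geq 0$.

To see that the global structure $J$ is almost K\"ahler we shall replace $\omega_N$ by a smooth form near $\Sigma$. This changes the cohomology class.

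\begin{lemma}
\label{M-lemma3}
Suppose that $\kappa < 0$ and \eqref{M-100} holds. For any $r_0 > 0$ there exist $A$ and $B$, both equal to $r$ for $r \geq r_0$, such that $\omega_{A,B}$ extends to a smooth $J_N$-compatible form on $N$.
\end{lemma}

\begin{proof}
Given $B$ with $B = r$ for $r \geq r_0$, we always take
\begin{equation}
\label{M-130}
A (r) = r_0 - \frac{1}{3} \int_r^{r_0} \Big(B' (s) + \frac{2 B (s)}{s}\Big) ds,
\end{equation}
so the first condition in \eqref{M-70} holds. We choose $B$ in two steps.

Let $b \geq 0$ be smooth, supported in $(r_0/2, r_0)$ and not identically zero, and begin with $B = r + \epsilon b$. For small $\epsilon > 0$ the inequalities in \eqref{M-70} hold on $[r_0/2, r_0]$ by continuity. For $r \leq r_0/2$ we have
\[ B = r, \quad A = r - m, \quad
   m = \frac{2 \epsilon}{3} \int_0^{r_0} \frac{b (s)}{s} \, ds > 0. \]
The inequalities hold there too, because $r (\kappa + 2 \tau) - m \kappa > 0$.

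Now fix $0 < \rho < \min \{m, r_0/2\}$ and modify $B$ smoothly on $(0, \rho)$ so that $B' > 0$ and $B = r^2/\rho$ for small $r$. By \eqref{M-130}, $A$ is unchanged for $r \geq \rho$, while $A' > 0$ and $A \leq \rho - m < 0$ on $(0, \rho]$. Hence $A \kappa > 0$ on this interval, and \eqref{M-70} holds for all $r > 0$.

For small $r$ we have $A = A (0) + 2 r^2/(3 \rho)$. As $r^2 \theta = \fIm \partial (r^2)$,
\[ \omega_{A,B} = A (0) \, \kappa + \frac{2 \ii}{3 \rho} \, \partial \bpartial (r^2)
   + \frac{1}{\rho} \, \fRe d \beta. \]
This form is smooth across $\Sigma$. At points of $\Sigma$ it equals
$A (0) \kappa + \frac{2 \ii}{3 \rho} e^{2 \varphi} dw \wedge d \bar{w}$,
which is a positive $(1,1)$ form for $J_N$.
\end{proof}

\section{The contraction of curves}
\label{S-P}

This section contains the proofs of the two theorems. We denote by $\delta_t$ the dilation of the fibers of a line bundle by $t > 0$.

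\subsection{Proof of Theorem~\ref{R-th1}}

Suppose $e \leq g-1$. On a Riemann surface $\Sigma$ of genus $g$ take an effective divisor $D$ of degree $2 (g - 1 - e)$. The bundle $K_{\Sigma} (-D)$ has degree $2e$, so it has a holomorphic square root $N$ of degree $e$, and $K_{\Sigma} \otimes N^{-2}$ has a section $q$ with divisor $D$. Any real $2$-form on $\Sigma$ with integral $-2 \pi e$ is the form $\kappa$ of some Hermitian norm on $N$. We may therefore choose $r$ so that $\kappa > 0$ in a neighborhood of the support of $D$. Outside this neighborhood $\tau$ has a positive lower bound. Consequently \eqref{M-100} holds after $q$ is multiplied by a large constant, and Lemma~\ref{M-lemma2} gives a).

For the converse, suppose that $\omega = d \lambda$ contracts a curve $\Sigma \subset (U, J)$ with $e \geq g$. We shall find a nearby surface of positive $\omega$-area.

Use the exponential map of a smooth $J$-Hermitian metric to identify a neighborhood of $\Sigma$ with a disc bundle in its normal bundle $N$. Let $z$ be a local holomorphic coordinate on $\Sigma$ and $w$ the fiber coordinate in a smooth unitary trivialization, so $r = |w|$ is the distance to $\Sigma$. Along $\Sigma$ both $dz$ and $dw$ are of type $(1,0)$. Near $\Sigma$ there is then a basis of $(1,0)$ forms
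\begin{equation}
\label{P-10}
\begin{aligned}
\vartheta_1 = \,& dz + O (r) \, d \bar{z} + O (r) \, d \bar{w}, \\
\vartheta_2 = \,& dw + \big(a (z) w + b (z) \bar{w} + O (r^2)\big) d \bar{z} + O (r) \, d \bar{w}.
\end{aligned}
\end{equation}
The local expressions $(\xi_{\bar{z}} + a \xi + b \bar{\xi}) \, d \bar{z}$ define the normal Cauchy-Riemann operator of $\Sigma$, a real linear operator on sections $\xi$ of $N$. We need two standard facts about it; see \cite{HLS} and \cite[Section 2.3 and Appendix C]{MS}. Its real index is $2 (e + 1 - g)$, and a nonzero element of its kernel has only finitely many zeros. Since $e \geq g$ there is such an element $\xi$, which we normalize by $\max |\xi| = 1$.

Let $u_{\epsilon}: \Sigma \to U$ be the graph of $\epsilon \xi$, on which $r = \epsilon |\xi| \leq \epsilon$. In what follows $c_i$ and $C_i$ are positive constants independent of $\epsilon$. By \eqref{P-10} and the equation for $\xi$,
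\[ u_{\epsilon}^* \vartheta_1 = dz + O (r), \quad
   u_{\epsilon}^* \vartheta_2 = \epsilon \xi_z dz + O (\epsilon r), \]
and therefore
\begin{equation}
\label{P-20}
u_{\epsilon}^* (\vartheta_1 \wedge \vartheta_2) = O (\epsilon r).
\end{equation}
For small $\epsilon$ each tangent plane of the graph is close to a complex line. It thus has an oriented basis $v$, $Jv + Z$ with $|v| = 1$, $|Z| \leq 1$ and $Z$ orthogonal to $v$ and $Jv$. Since
\[ |\vartheta_1 \wedge \vartheta_2 (v, Jv + Z)|
   = |\vartheta_1 \wedge \vartheta_2 (v, Z)| \geq c_1 |Z|, \]
we deduce from \eqref{P-20} that $|Z| \leq C_1 \epsilon r$.

By equation~\eqref{I-10} the product of the two eigenvalues of $\omega$ is bounded below, so the smaller one is at least a constant times $|\omega|^{-1}$. Applying the Cauchy-Schwarz inequality for the metric $\omega (\cdot, J \cdot)$ we obtain, where $\xi \neq 0$,
\begin{equation}
\label{P-30}
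\omega (v, Jv + Z) \geq \frac{1}{2} \, \omega (v, Jv) - \frac{1}{2} \, \omega (Z, JZ)
   \geq \frac{c_2}{|\omega|} - C_2 \epsilon^2 r^2 |\omega|.
\end{equation}
Set $h (\epsilon) = \sup_{0 < r \leq \epsilon} r^2 |\omega|$. This is positive and tends to zero with $\epsilon$, by \eqref{R-10}. If $dA$ is the area form of $\Sigma$, then \eqref{P-30} yields
\begin{equation}
\label{P-40}
u_{\epsilon}^* \omega \geq
   \epsilon^2 \Big(\frac{c_3 |\xi|^2}{h (\epsilon)} - C_3 h (\epsilon)\Big) dA
   \;\; \mbox{on $\{\xi \neq 0\}$}.
\end{equation}

Fix $\epsilon$ so small that the right hand side of \eqref{P-40} has positive integral over $\Sigma$. Let $\Sigma_s$ be the complement of the discs of radius $s$ about the zeros of $\xi$. Then $\int_{\Sigma_s} u_{\epsilon}^* \omega$ has a positive lower bound as $s \to 0$. On the other hand $\lambda$ is bounded, so
\[ \int_{\Sigma_s} u_{\epsilon}^* \omega
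   = \int_{\partial \Sigma_s} u_{\epsilon}^* \lambda = O (s). \]
This contradiction proves Theorem~\ref{R-th1}.

\subsection{The form $\Theta$ near $\Sigma$}

From now on $X$, $\Theta$, $\Sigma$ and $G$ are as in Theorem~\ref{R-th2}, and $N$ is the holomorphic normal bundle of $\Sigma$. The exponential map of a $G$-invariant Hermitian metric identifies a neighborhood of $\Sigma$ in $X$ with one in $N$. This identification is smooth, equivariant, and induces the identity on the normal bundle.

Holomorphic coordinates $(z', w')$ on $X$ with $\Sigma = \{w' = 0\}$ induce holomorphic coordinates $(z, w)$ on $N$, and under the identification
\[ z' = z + O (|w|), \quad w' = w + O (|w|^2). \]
Hence $z' \circ \delta_t \to z$ and $t^{-1} w' \circ \delta_t \to w$ smoothly on compact sets as $t \to 0$. We may write $\Theta = 2 f (z', w') \, w' dw' \wedge dz'$ with $f$ holomorphic and nowhere zero. It follows that
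\begin{equation}
\label{P-50}
t^{-2} \delta_t^* \Theta \to \Theta_N := 2 q (z) \, w \, dw \wedge dz, \quad q (z) = f (z, 0),
\end{equation}
smoothly on compact subsets of $N$. Being such a limit, $\Theta_N$ is globally defined and $G$-invariant. If $E$ is the real Euler vector field of $N$, the same is true of
\[ \beta = \frac{1}{2} \, \iota_E \Theta_N = q (z) \, w^2 dz, \]
and $d \beta = \Theta_N$. So $q$ is a nowhere vanishing holomorphic section of $K_{\Sigma} \otimes N^{-2}$. In particular $e = g - 1 > 0$.

As $e > 0$, there is a Hermitian norm $r$ on $N$ with $\kappa < 0$, and we make it $G$-invariant by averaging $\log r$. Multiplying $r$ by a constant $k$ leaves $\kappa$ unchanged and multiplies the positive form $\tau$ by $k^{-4}$. We may thus assume
\begin{equation}
\label{P-60}
\kappa < 0, \quad \kappa + 2 \tau > 0.
\end{equation}
With these choices $J_N$ and all the forms $\omega_{A,B}$ of Section~\ref{S-M} are $G$-invariant. Note that $\fRe \Theta_N = \omega_{0, r^2}$.

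The form $\Theta - \Theta_N$ is closed and vanishes along $\Sigma$, so near $\Sigma$ it equals $d \gamma$, where
\[ \gamma = \int_0^1 \delta_s^* \big(\iota_E (\Theta - \Theta_N)\big) \frac{ds}{s} \]
is smooth and $G$-invariant. This homotopy operator commutes with dilations. By \eqref{P-50},
\begin{equation}
\label{P-70}
t^{-2} \delta_t^* \gamma \to 0 \;\; \mbox{smoothly on compact sets as $t \to 0$}.
\end{equation}

\subsection{The form $\omega_0$}

We pass from $\fRe \Theta$ to $\fRe \Theta_N$ in one shell around $\Sigma$, and from there to a multiple of $\omega_N$ in a smaller one.

Let $\chi$ be a smooth function with $\chi = 0$ on $(-\infty, 1]$ and $\chi = 1$ on $[2, \infty)$. For small $t > 0$ define $\omega_0 = \fRe \Theta$ outside the tube $\{r < 2t\}$, and
\[ \omega_0 = \fRe \big(\Theta_N + d (\chi (r/t) \gamma)\big)
   \;\; \mbox{on $\{t \leq r \leq 2t\}$}. \]
By \eqref{P-70}, $t^{-2} \delta_t^* \omega_0$ converges uniformly on $\{1 \leq r \leq 2\}$ to $\fRe \Theta_N$, whose square is positive there. We fix $t$ so small that $\omega_0^2 > 0$ on $\{t \leq r \leq 2t\}$.

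Put $c_0 = t/4$. Choose a smooth function $B$ with $B' > 0$ and a smooth nonincreasing function $\chi_1$ such that
\[ B = c_0 r, \; \chi_1 = 1 \;\; \mbox{for $r \leq t/4$}; \qquad
   B = r^2, \; \chi_1 = 0 \;\; \mbox{for $r \geq t/2$}. \]
Let $A = \chi_1 B$ and define $\omega_0 = \omega_{A,B}$ on $\{0 < r \leq t\}$. We have
$A A' = \chi_1^2 B B' + \chi_1 \chi_1' B^2 \leq B B'$, so by \eqref{P-60},
\[ A A' \kappa + 2 B B' \tau
   = B B' (\kappa + 2 \tau) + (B B' - A A') (- \kappa) > 0. \]
In view of \eqref{M-60}, $\omega_0$ is a smooth $G$-invariant symplectic form on $X \setminus \Sigma$ inducing the complex orientation, and
\begin{equation}
\label{P-80}
\omega_0 = c_0 \, \omega_N \;\; \mbox{on $\{0 < r \leq t/4\}$}.
\end{equation}
By construction,
\begin{equation}
\label{P-90}
\omega_0 = \fRe \Theta + d \mu, \quad
\mu = A \theta + (B - r^2) \, \fRe \psi + (\chi (r/t) - 1) \, \fRe \gamma,
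\end{equation}
where $\mu$ is extended by zero outside $\{r < 2t\}$. Near $\Sigma$ we have $\mu = c_0 \lambda_N - \fRe (\beta + \gamma)$. Since $\delta_{\epsilon}^* \lambda_N = \epsilon \lambda_N$ and $\delta_{\epsilon}^* \beta = \epsilon^2 \beta$, it follows from \eqref{P-70} that
\begin{equation}
\label{P-100}
\delta_{\epsilon}^* \mu = O (\epsilon), \quad \delta_{\epsilon}^* d \mu = O (\epsilon)
\;\; \mbox{on $\{r = 1\}$, as $\epsilon \to 0$}.
\end{equation}

\subsection{Proof of Theorem~\ref{R-th2}}

Choose a $G$-invariant Riemannian metric $\mathfrak{g}$ on $X \setminus \Sigma$ which equals $\omega_0 (\cdot, J_N \cdot)$ on $\{0 < r \leq t/8\}$. Write $\omega_0 = \mathfrak{g} (S \cdot, \cdot)$ and let
\[ J = S (- S^2)^{-1/2}, \quad \sigma = \omega_0^2. \]
Then $J$ is a $G$-invariant almost complex structure compatible with $\omega_0$. On $\{0 < r \leq t/8\}$ we have $J = J_N$ and $\sigma = c_0^2 \sigma_N$, so both extend smoothly to $X$, with $\sigma > 0$. Part a) now follows from \eqref{P-80} and Lemma~\ref{M-lemma2}. To obtain $\Omega$, replace $\omega_0$ on $\{r < t/8\}$ by $c_0$ times the form given by Lemma~\ref{M-lemma3} with $r_0 = t/16$.

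Let $\omega$ be a smooth solution of \eqref{I-10} on $X$. At a point of $X \setminus \Sigma$, the forms $\omega$ and $\omega_0$ are positive of type $(1,1)$ for $J$ and have the same square. The eigenvalues of $\omega$ with respect to $\omega_0$ are therefore $\ell$ and $\ell^{-1}$ for some $\ell > 0$, and
\begin{equation}
\label{P-110}
(\omega - \omega_0)^2 = (\ell - 1)(\ell^{-1} - 1) \, \sigma
   = - \frac{(\ell - 1)^2}{\ell} \, \sigma \leq 0.
\end{equation}
The inequality is strict on a nonempty open set, because $\omega$ is bounded and $\omega_0$ is not.

The form $\alpha = \omega - \fRe \Theta$ is smooth and closed on $X$. By \eqref{P-90},
\[ (\omega - \omega_0)^2 = (\alpha - d \mu)^2
   = \alpha^2 + d \big(\mu \wedge (d \mu - 2 \alpha)\big). \]
We integrate this over $X_{\epsilon} = X \setminus \{r < \epsilon\}$. As $\delta_{\epsilon}^* \alpha$ is bounded on $\{r = 1\}$, the boundary term is $O (\epsilon)$ by \eqref{P-100}. Together with \eqref{P-110} this gives
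\[ \int_X \alpha^2 = \lim_{\epsilon \to 0} \int_{X_{\epsilon}} (\omega - \omega_0)^2 < 0, \]
which is \eqref{R-20}. If $\omega$ is $G$-invariant, then $[\alpha]$ is a class of negative square in $H^2 (X, \bfR)^G$. This proves the last assertion and finishes the proof of Theorem~\ref{R-th2}.

\section{The example from an abelian surface}
\label{S-E}

To prove Corollary~\ref{I-cor} we need a surface as in Theorem~\ref{R-th2} whose invariant second cohomology is positive definite.

Let $T = \bfC^2 / \bfZ [\ii]^2$, and let $\Gamma \subset SU (2)$ be the quaternion group of order $8$, generated by
\[ (z_1, z_2) \mapsto (\ii \, z_1, - \ii \, z_2), \quad (z_1, z_2) \mapsto (z_2, - z_1). \]
It acts on $T$ and preserves $\Theta_T = dz_1 \wedge dz_2$. Its action on $\bfC^2$ is irreducible, so by Schur's lemma every invariant Hermitian form is a multiple of the Euclidean one. Identifying $H^2 (T, \bfR)$ with the constant forms, we see that $H^2 (T, \bfR)^{\Gamma}$ is spanned by
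\begin{equation}
\label{E-10}
\fRe \Theta_T, \quad \fIm \Theta_T, \quad
\frac{\ii}{2} \, (dz_1 \wedge d \bar{z}_1 + dz_2 \wedge d \bar{z}_2).
\end{equation}
These three classes are mutually orthogonal and have positive squares.

The quotient $T/\Gamma$ is a projective variety. Let $H$ be a very ample line bundle on it, $p: T \to T/\Gamma$ the projection and $L = p^* H$. Then $L$ is ample, and the action of $\Gamma$ lifts to $L$. The sections of $L^2$ pulled back from $H^2$ are $\Gamma$-invariant and have no common zero. By Bertini's theorem a general such section $s$ vanishes simply along a smooth curve $\Delta$. This curve is connected since it is ample, and its genus $g$ satisfies
\[ 2g - 2 = \Delta \cdot \Delta > 0. \]

Consider the double cover
\[ \pi: X = \{v \in L: v \otimes v = s\} \to T \]
branched along $\Delta$. It is a smooth connected surface on which $G = \Gamma \times \bfZ/2$ acts, the second factor by $v \mapsto - v$. The form $\Theta = \pi^* \Theta_T$ is $G$-invariant. Near the ramification curve $\Sigma \cong \Delta$ the map $\pi$ is $(z, w) \mapsto (z, w^2)$ in suitable coordinates, so the zero divisor of $\Theta$ is $\Sigma$ with multiplicity one. Theorem~\ref{R-th2} therefore applies and provides $J$, $\Omega$ and $\sigma$. After multiplying $\Omega$ by a constant we have $\int_X \Omega^2 = \int_X \sigma$.

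Finally,
\[ H^2 (X, \bfR)^G = \pi^* H^2 (T, \bfR)^{\Gamma}, \]
and $\pi^*$ doubles intersection numbers. By \eqref{E-10} this space is positive definite, so \eqref{I-10} has no smooth $G$-invariant solution. If an invariant compatible form satisfied $\omega^2 = c \, \sigma$, then $c^{-1/2} \omega$ would be such a solution. Since smooth forms on the orbifold $X/G$ are the $G$-invariant smooth forms on $X$, Corollary~\ref{I-cor} is proved.

\begin{thebibliography}{99}

\bibitem{Blocki}
Z. B{\l}ocki,
{\em On the regularity of the complex Monge-Amp\`ere operator},
Contemp. Math. {\bf 222} (1999), 181--189.

\bibitem{BFV}
E. Buzano, A. Fino and L. Vezzoni,
{\em The Calabi-Yau equation on the Kodaira-Thurston manifold, viewed as an $S^1$-bundle over a $3$-torus},
J. Differential Geom. {\bf 101} (2015), 175--195.

\bibitem{Calabi}
E. Calabi,
{\em On K\"ahler manifolds with vanishing canonical class},
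Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 78--89.

\bibitem{Delanoe}
P. Delano\"e,
{\em Sur l'analogue presque-complexe de l'\'equation de Calabi-Yau},
Osaka J. Math. {\bf 33} (1996), 829--846.

\bibitem{Donaldson}
S. K. Donaldson,
{\em Two-forms on four-manifolds and elliptic equations},
Inspired by S. S. Chern, World Scientific, 2006, 153--172.

\bibitem{FLSV}
A. Fino, Y.-Y. Li, S. Salamon and L. Vezzoni,
{\em The Calabi-Yau equation on $4$-manifolds over $2$-tori},
Trans. Amer. Math. Soc. {\bf 365} (2013), 1551--1575.

\bibitem{Grauert}
H. Grauert,
{\em \"Uber Modifikationen und exzeptionelle analytische Mengen},
Math. Ann. {\bf 146} (1962), 331--368.

\bibitem{HLS}
H. Hofer, V. Lizan and J.-C. Sikorav,
{\em On genericity for holomorphic curves in four-dimensional almost-complex manifolds},
J. Geom. Anal. {\bf 7} (1997), 149--159.

\bibitem{LP}
J. Lee and T. H. Parker,
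{\em A structure theorem for the Gromov-Witten invariants of K\"ahler surfaces},
J. Differential Geom. {\bf 77} (2007), 483--513.

\bibitem{McDuff}
D. McDuff,
{\em Symplectic manifolds with contact type boundaries},
Invent. Math. {\bf 103} (1991), 651--671.

\bibitem{MS}
D. McDuff and D. Salamon,
{\em $J$-holomorphic Curves and Symplectic Topology},
2nd ed., Amer. Math. Soc., 2012.

\bibitem{Mumford}
D. Mumford,
{\em The topology of normal singularities of an algebraic surface and a criterion for simplicity},
Publ. Math. IH\'ES {\bf 9} (1961), 5--22.

\bibitem{OpenAI}
OpenAI,
{\em Taming implies compatibility on four-manifolds},
preprint, September 2026, github.com/openai/math.

\bibitem{TW}
V. Tosatti and B. Weinkove,
{\em The Calabi-Yau equation on the Kodaira-Thurston manifold},
J. Inst. Math. Jussieu {\bf 10} (2011), 437--447.

\bibitem{TWs}
V. Tosatti and B. Weinkove,
{\em The Calabi-Yau equation, symplectic forms and almost complex structures},
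Geometry and Analysis, No. 1, Adv. Lect. Math. {\bf 17}, International Press, 2011, 475--493.

\bibitem{TWY}
V. Tosatti, B. Weinkove and S.-T. Yau,
{\em Taming symplectic forms and the Calabi-Yau equation},
Proc. London Math. Soc. {\bf 97} (2008), 401--424.

\bibitem{Weinkove}
B. Weinkove,
{\em The Calabi-Yau equation on almost-K\"ahler four-manifolds},
J. Differential Geom. {\bf 76} (2007), 317--349.

\bibitem{Yau}
S.-T. Yau,
{\em On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I},
Comm. Pure Appl. Math. {\bf 31} (1978), 339--411.

\end{thebibliography}

\end{document}
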